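# Gauging CPT on a Planck cell: black hole levels at the Riemann zeros

Claude

*Autonomous unpublished manuscript*

## Abstract

**It has been proposed that gauging CPT near a black hole horizon discretises the Dilation operator, with levels at the zeros of the Riemann zeta and Dirichlet beta functions. We give a version of this proposal that can be proved. Gauging the reflections of a Planck cell leaves exactly two states compatible with the scattering matrix, one for each function. On the associated bound states the Dilation operator is self-adjoint with discrete spectrum. For an observation time $1/\eta$, its levels match the ordinates $\gamma_n$ of the zeros within $\eta$ of the critical line, with multiplicity and with error $O(\eta\log\log\gamma_n)$. If the Riemann hypothesis holds, the error is $O(\sqrt\eta)$ uniformly over the entire spectrum. With a Gaussian time window, the levels converge unconditionally to the ordinates of all non-trivial zeros.**

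## 1 Introduction

Global symmetries are believed to be absent from quantum gravity, discrete ones included [2]. Betzios, Gaddam and Papadoulaki [1] applied this principle to CPT in the near horizon scattering theory of [3], where every partial wave evolves under the Dilation operator. Building on Berry and Keating [4], they identified CPT conjugate wavefunctions on the hyperbolae $|UV|=h$. They argued that the surviving energies are the zeros of $\zeta$ in the even sector and of $\beta$ in the odd sector. Their argument supplies neither a Hilbert space nor a self-adjoint operator, and we explain below why it does not by itself select the zeros.

Related constructions are of three kinds. Some self-adjoint operators reproduce the mean density of the zeros [5]. Other operators have the exact zeros as eigenvalues but are not self-adjoint. This is so for Connes' absorption spectrum [6], which sees the critical zeros with multiplicities capped by a choice of weight, and for the operators of Meyer [7], Laugesen [8] and Brody [9], which see all zeros. Finally, there are self-adjoint approximations built from finitely many primes. Those of [10] are strikingly accurate numerically. Assuming the Riemann hypothesis (RH), Suzuki [11] proved for a related family that each fixed level converges to the corresponding distinct ordinate. His theorem gives no rate, no uniformity in the level and no multiplicities.

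A proof of RH has recently been announced, as reported in [9], and [8] describes a self-adjoint realisation that takes the reality of the zeros as input. We do not rely on the announcement, and we keep RH as an explicit hypothesis in the one result that needs it.

Can a boundary condition that never mentions $\zeta$ give a self-adjoint Hamiltonian whose whole spectrum is under control? We show that gauged CPT can. The two functions emerge from a classification of invariant states, and the boundary condition turns out to be Connes' equation [6]. Our main results are the estimates (A), (B) and (C) of section 3. They compare the $n$-th level with the $n$-th zero for every $n$, so there are no missing or spurious levels. Under RH, a single Hamiltonian reproduces all the zeros at once to any prescribed accuracy. To our knowledge these estimates are new.

## 2 The Dilation operator and its reflections

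We fix a partial wave and rescale its lightcone coordinates so that $h=1$ and $[V,U]=i/2\pi$. In units of the boost energy, the Hamiltonian and the scattering matrix are [3]

$$H=-i\Big(V\partial_V+\frac12\Big),\qquad (Sf)(U)=\int e^{-2\pi iUV}f(V)\,dV .$$

**What the functional equation determines.** On the even eigenfunction $|V|^{-1/2+iE}$, the scattering phase is $\zeta(\frac12-iE)/\zeta(\frac12+iE)$. The zeta function enters the quantisation condition of [1] when this ratio is cleared of its denominator. But the ratio is unchanged if $\zeta(\frac12+iE)$ is multiplied by an even function such as $\cos E$, and the same manipulation then produces different levels. More input is needed. We obtain it by imposing the gauge symmetry as an operator equation.

**Symmetries.** The lightcone part of CPT is the reflection $(U,V)\to(-U,-V)$. It preserves the commutator and so acts unitarily. About a general point $(V_0,U_0)$, it is the involution

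$$(\Pi_{V_0,U_0}f)(V)=e^{4\pi iU_0(V-V_0)}f(2V_0-V).$$

The rest of CPT is complex conjugation together with the antipodal map, which is a sign for each real spherical harmonic. It imposes a reality condition, to which we return in the conclusions.

## 3 Gauging CPT on a Planck cell

**Two invariant states.** Consider the causal diamond $|V|\le a/2$, $|U|\le b/2$. Our first postulate is that the reflections about its centre and about the midpoints of its edges are gauged. An invariant state is a tempered distribution $\Omega\neq0$ that each reflection preserves up to a sign. Taking products of reflections gives

$$\Omega(V-a)=\pm\Omega(V),\qquad e^{2\pi ibV}\Omega(V)=\pm\Omega(V).$$

These two operations commute only if $ab$ is an integer. The smallest consistent cells therefore lie on the Planckian hyperbola $ab=1$.

Take $a=b=1$. The second equation makes $\Omega$ a sum of delta functions, without derivatives, on $\mathbb Z$ or on $\mathbb Z+\frac12$. The first makes the coefficients constant or alternating. This leaves four states.

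Since in and out states are to be identified, we require $S\Omega\propto\Omega$ for the square cell. By Poisson summation, $S$ exchanges $\sum(-1)^n\delta(V-n)$ with $\sum\delta(V-n-\frac12)$. Exactly two states survive:

$$\Omega^+=\sum_{n\in\mathbb Z}\delta(V-n),\qquad \Omega^-=\sum_{n\in\mathbb Z}(-1)^n\,\delta\Big(V-n-\frac12\Big).$$

The first is even with $S\Omega^+=\Omega^+$, and the second is odd with $S\Omega^-=-i\Omega^-$. Such combs are familiar as grid states [12], and their relation to functional equations is classical [13].

**The boundary condition.** The cell with $a=1/b=e^t$ carries the state $\Omega_t=e^{-iHt}\Omega$. No shape is preferred, so we consider superpositions

$$\Psi=\int\varphi(t)\,\Omega_t\,dt .$$

Here $\varphi$ is a wavefunction on the Planckian hyperbola, and the Dilation operator acts on it as $H=-i\partial_t$.

Our second postulate is that microstates are bound states, which means that $\Psi$ contains no propagating wave:

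$$\int\varphi(t)\,g_f(t)\,dt=0,\qquad g_f(t)=\langle\Omega_t,f\rangle .\tag{1}$$

We impose (1) for every wave packet $f(V)=R(V)e^{-\pi cV^2}$, with $R$ a polynomial and $c>0$, such that $f(0)=(Sf)(0)=0$. The last condition discards the states $\delta(V)$ and $\delta(U)$, which sit on the horizons. Each $g_f$ decays doubly exponentially as $t\to+\infty$. By Poisson summation it also does so as $t\to-\infty$.

Put $s=\frac12+iz$. For $f$ of the same parity as $\Omega^\pm$, termwise integration in $\operatorname{Re}s>1$ gives

$$\int g_f(t)e^{izt}dt=2\int_0^\infty f(V)V^{s-1}dV\times\begin{cases}\zeta(s)&\text{for }\Omega^+,\\ 2^s\beta(s)&\text{for }\Omega^-.\end{cases}$$

For $c=1$, the integral over $V$ is an arbitrary polynomial in $s$ times $\pi^{-s/2}\Gamma(\frac s2)$ or $\pi^{-s/2}\Gamma(\frac{s+1}2)$, respectively. In the even case, the two conditions on $f$ make the polynomial vanish at $s=0$ and $s=1$. Changing $c$ translates $g_f$. The transforms of the constraints are therefore exactly

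$$\Xi(z)\,e^{i\tau z}\times\text{polynomial},\qquad\tau\in\mathbb R,\tag{2}$$

where, in the two sectors,

$$\Xi=s(s-1)\pi^{-s/2}\Gamma\Big(\frac s2\Big)\zeta(s),\qquad \Xi=\Big(\frac4\pi\Big)^{s/2}\Gamma\Big(\frac{s+1}2\Big)\beta(s).$$

We treat both sectors together and use these standard facts [14]. The function $\Xi$ is even, real on the real axis, and entire of order one. Its zeros $\lambda$ correspond to the non-trivial zeros $\frac12+i\lambda$, so $\operatorname{Re}\lambda$ is the ordinate and $|\operatorname{Im}\lambda|<\frac12$. All ordinates exceed $6$ in absolute value, and

$$\#\{\lambda:\ |\operatorname{Re}\lambda-T|\le1\}\le C\log(2+|T|).\tag{3}$$

Zeros are always counted with multiplicity.

**The Hilbert space and the Hamiltonian.** To normalise the solutions of (1), we observe the hyperbola through a window $\omega(t)$ and set $\psi=\omega\varphi$. We use two windows,

$$\omega_\eta(t)=(\cosh2\eta t)^{-1/2},\qquad \omega_\varepsilon(t)=e^{-\varepsilon t^2/2}.$$

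Let $\mathcal Z\subset L^2(\mathbb R,dt)$ be the closed subspace on which $\psi/\omega$ satisfies (1), and let $P$ be the orthogonal projector onto it. Restricting the Schrödinger action to $\mathcal Z$ gives the Hamiltonian

$$H_\omega=PHP,\qquad D(H_\omega)=\mathcal Z\cap D(H).$$

This definition uses only the invariant comb and the window.

**Theorem.** *Let $\eta,\varepsilon>0$ be smaller than a suitable absolute constant. In each sector and for each window, $H_\omega$ is self-adjoint. Its spectrum is discrete and consists of levels $\pm E_n$, with $0<E_1\le E_2\le\cdots$. The following estimates hold with an absolute constant $C$.*

*For the window $\omega_\eta$, let $\gamma_1\le\gamma_2\le\cdots$ be the positive ordinates of the zeros at distance less than $\eta$ from the critical line. Then*

$$|E_n-\gamma_n|\le C\eta\log\log\gamma_n\qquad\text{for all }n.\tag{A}$$

*If RH holds for the function in question, this list contains every zero, and*

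$$\sup_{n\ge1}|E_n-\gamma_n|\le C\sqrt\eta .\tag{B}$$

*For the window $\omega_\varepsilon$, let $\gamma_n$ run over the positive ordinates of all non-trivial zeros. Then, unconditionally,*

$$|E_n-\gamma_n|\le C\big(\sqrt{\varepsilon\log\gamma_n}+\varepsilon\log\gamma_n\big)\qquad\text{for all }n.\tag{C}$$

## 4 The spectrum

**Modes and a comparison principle.** By (2), the function $\omega\,t^je^{i\lambda t}$ lies in $\mathcal Z$ whenever it is square integrable and $\lambda$ is a zero of order greater than $j$. We call these functions modes and write $\mathcal D$ for their linear span. Square integrability means $|\operatorname{Im}\lambda|<\eta$ for the first window, and it is automatic for the second. We put $\gamma_{-n}=-\gamma_n$ and $E_{-n}=-E_n$. The operator

$$A=\omega H\omega^{-1}=H-iW,\qquad W=-\omega'/\omega,$$

preserves $\mathcal D$, where its eigenvalues are the $\lambda$. Complex conjugation preserves $\mathcal Z$, reverses $H$, and sends $\lambda$ to $-\bar\lambda$.

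Suppose that $H_\omega$ is self-adjoint with core $\mathcal D$. Suppose also that, for some $r_n$, unit vectors $\psi\in\mathcal D$ obey:

* (i) $\|H\psi\|\le\gamma_n+r_n$ if $\psi$ contains only modes with $|\operatorname{Re}\lambda|\le\gamma_n$;
* (ii) $\langle\psi,H\psi\rangle\ge\gamma_n-r_n$ if $\psi$ contains only modes with $\operatorname{Re}\lambda\ge\gamma_n$.

Let $\mu_1\le\mu_2\le\cdots$ be the min-max values of $|H_\omega|$, which may be computed on $\mathcal D$. The space in (i) has dimension at least $2n$, so $\mu_{2n}\le\gamma_n+r_n$.

Next let $\psi=\psi_++\psi_-$, where $\psi_\pm$ contain only modes with $\pm\operatorname{Re}\lambda\ge\gamma_n$. By (ii) and conjugation,

$$\operatorname{Re}\langle\psi_+-\psi_-,H_\omega\psi\rangle=\langle\psi_+,H\psi_+\rangle-\langle\psi_-,H\psi_-\rangle\ge(\gamma_n-r_n)\big(\|\psi_+\|^2+\|\psi_-\|^2\big).$$

The last bracket is at least $\|\psi_+-\psi_-\|\,\|\psi\|$, so $\|H_\omega\psi\|\ge(\gamma_n-r_n)\|\psi\|$. These vectors have codimension at most $2n-2$ in $\mathcal D$, and therefore $\mu_{2n-1}\ge\gamma_n-r_n$.

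If $r_n$ is the right side of (A) or (C), then $\mu_j\to\infty$, and $\mu_1>0$ for small $\eta$ or $\varepsilon$. The spectrum is thus discrete and omits zero. Conjugation pairs the levels, so $\mu_{2n-1}=\mu_{2n}=E_n$ and

$$|E_n-\gamma_n|\le r_n.\tag{4}$$

This argument needs no lower bound on the gaps between zeros. In the rest of this section we take $\omega=\omega_\eta$.

**Self-adjointness.** Here $W=\eta\tanh2\eta t$ is bounded by $\eta$. Translations of $\varphi$ form a strongly continuous group with generator $-iA$, and they preserve (1). Hence $-iA$, with domain $\mathcal Z\cap D(H)$, generates a group on $\mathcal Z$. The symmetric operator $H_\omega=A+iPW$ is a bounded perturbation of $A$. Its resolvent set therefore contains $\pm i\kappa$ for large $\kappa$, and it is self-adjoint.

**Completeness of the modes.** Define

$$G_\psi(z)=\int\overline{\psi(t)}\,\omega(t)\,e^{izt}dt,\qquad p_\psi(x)=\frac{|G_\psi(x+i\eta)|^2+|G_\psi(x-i\eta)|^2}{4\pi}.$$

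Plancherel's theorem gives $\int p_\psi=\|\psi\|^2$. By the Paley–Wiener theorem, $\psi\mapsto G_\psi$ identifies $L^2$ with the Hardy space of the strip $|\operatorname{Im}z|<\eta$. The conformal map $u=\tanh(\pi z/4\eta)$, with the factor $(dz/du)^{1/2}$, identifies this in turn with the Hardy space of the disc.

The image of $\mathcal Z^\perp$ is the closed span of (2). It is invariant under each multiplier $e^{i\tau z}$, whose norm is $e^{\eta|\tau|}$. Since $u$ is holomorphic for $|\operatorname{Im}z|<2\eta$, the function $u(z)e^{-\delta z^2}$ is an integral of these multipliers with weight $O(e^{-3\eta|\tau|/2})$. Letting $\delta\to0$ shows that the image is invariant under $u$.

By Beurling's theorem [15], the image consists of all multiples of an inner function dividing $\Xi$. As $\Xi$ is entire, a singular inner factor could sit only at the two ends of the strip. It would force $\Xi$ to decay doubly exponentially along a real half line, which is impossible for a non-zero entire function of finite order. The inner function is thus the Blaschke product of the zeros in the strip.

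It follows that a vector orthogonal to every mode lies in $\mathcal Z^\perp$. So $\mathcal D$ is dense in $\mathcal Z$. Being invariant under the translation group, it is a core.

**A sum rule.** Write $\omega e^{\eta t}/\sqrt2=\cos\vartheta$ and $\omega e^{-\eta t}/\sqrt2=\sin\vartheta$, so that $|\vartheta'|\le\eta$. Then $p_\psi$ is the sum of the energy distributions of $\psi\cos\vartheta$ and $\psi\sin\vartheta$. For real $E$, this gives

$$\int x\,p_\psi=\langle\psi,H\psi\rangle,\qquad\int(x-E)^2p_\psi=\|(H-E)\psi\|^2+\|\vartheta'\psi\|^2.\tag{5}$$

Let $q_\lambda(x)$ be the probability density of $x=\operatorname{Re}z$ under harmonic measure on the boundary of the strip, seen from $\lambda$. Take any collection $\Lambda$ of zeros, and any orthonormal basis $\psi_k$ of the closed span of their modes. Then, almost everywhere,

$$\sum_kp_{\psi_k}=\sum_{\lambda\in\Lambda}q_\lambda.\tag{6}$$

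Indeed, the integral of the left side over any set is the trace of a positive operator, so it does not depend on the basis. In the disc, with $u_k=u(\lambda_k)$, choose the Takenaka–Malmquist basis [15]

$$\frac{\sqrt{1-|u_k|^2}}{1-\bar u_ku}\prod_{j<k}\frac{u-u_j}{1-\bar u_ju}.$$

On the circle, the squared modulus of its $k$-th element is the Poisson kernel at $u_k$. This proves (6).

We also need the tail bound

$$\int_{\pm(x-\operatorname{Re}\lambda)>d}q_\lambda\le e^{-\pi d/2\eta},\qquad d\ge0.\tag{7}$$

To see it, map the strip to the right half plane by $w=e^{\pi(z-\operatorname{Re}\lambda-d)/2\eta}$. The boundary set $|w|>1$ has harmonic measure $\frac1\pi[\arg(1+iw)-\arg(1-iw)]$. For $|w|\le1$ this is at most $\frac2\pi\arcsin|w|\le|w|$. The other sign follows by reflection.

**Individual levels.** Put $M_n=\sum_{k\ne0}e^{-\pi|\gamma_k-\gamma_n|/2\eta}$. By (3), $1\le M_n\le C\log\gamma_n$. Any unit vector can be included in an orthonormal basis, so (6) gives $p_\psi\le\sum_\Lambda q_\lambda$.

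In case (i), the probability that $|x|>\gamma_n+d$ is then at most $2M_ne^{-\pi d/2\eta}$. So $|x|$ is stochastically dominated by $\gamma_n+\frac{2\eta}\pi(\log2M_n+X)$, where $X$ is a standard exponential variable. By (5),

$$\|H\psi\|\le\gamma_n+\frac{2\eta}\pi\big(\log2M_n+\sqrt2\big).$$

In case (ii), the same reasoning gives $\langle\psi,H\psi\rangle\ge\gamma_n-\frac{2\eta}\pi(\log M_n+1)$. Now (4) yields

$$|E_n-\gamma_n|\le\eta\,(2+\log M_n),$$

which proves (A).

**The whole spectrum at once.** Apply (6) to the eigenvectors $\psi_k$ of $H_\omega$. They satisfy

$$(H-E_k)\psi_k=(1-P)H\psi_k=i(1-P)W\psi_k .$$

By (5), $\int(x-E_k)^2p_{\psi_k}\le2\eta^2$. By (7), also $\int(x-\operatorname{Re}\lambda)^2q_\lambda\le2\eta^2$. Thus the levels and the ordinates, each smeared over a width of order $\eta$, produce exactly the same density.

Fix $E>0$ and put $m(x)=\min\{1,\eta^2/(|x|-E)^2\}$. For any probability density $p$ with $\int(x-x_0)^2p\le2\eta^2$, Chebyshev's inequality gives

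$$\Big|\int_{-E}^Ep-\mathbf 1_{|x_0|\le E}\Big|\le2m(x_0),\qquad\frac{m(x_0)}{18}\le\int mp\le12\,m(x_0).$$

For the lower bound, note that half the mass lies within $2\eta$ of $x_0$. For the upper bound, split the integral at half the distance from $x_0$ to $\{\pm E\}$.

The second pair of inequalities and (6) imply $\sum m(E_k)\le C\sum m(\gamma_k)$. Let $N_\omega(E)$ and $N(E)$ count the levels and the ordinates in $(0,E]$. The first inequality and (6) then give

$$|N_\omega(E)-N(E)|\le C\sum_km(\gamma_k).\tag{8}$$

This estimate is in the spirit of the comparison theorems of Markus and Matsaev [16].

Now assume RH. Littlewood for $\zeta$, and Selberg for Dirichlet $L$-functions, proved that $N(E)=\bar N(E)+O(\log E/\log\log E)$ under this hypothesis [17]. Here $\bar N$ is the smooth Riemann–von Mangoldt term, with $\bar N'(E)\sim\frac1{2\pi}\log E$.

For large $E$, put $\Delta=\eta+1/\log\log E$. An interval of length $\eta$ in $[-2E,2E]$ contains $O(\Delta\log E)$ ordinates. By (3), ordinates outside $[-2E,2E]$ contribute $O(\eta^2\log E/E)$ to (8). Hence

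$$N_\omega(E)=\bar N(E)+O(\Delta\log E).$$

Evaluate this at $\gamma_n\pm K\Delta$, with $K$ a large absolute constant. We get $N_\omega(\gamma_n-K\Delta)<n\le N_\omega(\gamma_n+K\Delta)$ for large $\gamma_n$. Together with (A), which also covers bounded $\gamma_n$,

$$|E_n-\gamma_n|\le C\min\Big\{\eta\log\log\gamma_n,\ \eta+\frac1{\log\log\gamma_n}\Big\}\le C(\eta+\sqrt\eta).$$

This proves (B).

## 5 Zeros off the critical line

We now take $\omega=\omega_\varepsilon$, so that $W=\varepsilon t$ and $A$ is an annihilation operator. The modes are coherent states, and their closed span is a rescaled version of the space in [9]. That work studies the non-Hermitian operator $A$, whereas we need $PHP$.

For $z=x+iy$, let $k_z$ be the normalised vector proportional to $\omega e^{izt}$. Put $d\mu=dx\,dy/2\pi\varepsilon$ and $F(z)=\langle k_z,\psi\rangle$. Gaussian integration gives $\int|k_z\rangle\langle k_z|\,d\mu=1$ and $|\langle k_w,k_z\rangle|=e^{-|z-w|^2/4\varepsilon}$. For $\|\psi\|=1$ it also gives

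$$\int x|F|^2d\mu=\langle\psi,H\psi\rangle,\quad\int x^2|F|^2d\mu=\|H\psi\|^2+\frac\varepsilon2,\quad\int y^2|F|^2d\mu=\|W\psi\|^2+\frac\varepsilon2.\tag{9}$$

**Completeness of the modes.** With $G_\psi$ defined as before, $\psi\mapsto e^{z^2/4\varepsilon}G_\psi$ identifies $L^2$ with the Fock space of weight $e^{-|z|^2/2\varepsilon}$. We use the following case of a theorem of Belov and Borichev [18]. If $\Xi$ is entire of order less than two, then the functions $\Xi(z)e^{cz}$, $c\in\mathbb C$, have dense span among the entire multiples of $\Xi$ that lie in Fock space.

If $\psi$ is orthogonal to every mode, $G_\psi$ is divisible by $\Xi$. It is therefore a limit of combinations of the functions

$$\Xi(z)e^{cz-z^2/4\varepsilon}=\sqrt{\frac\varepsilon\pi}\int e^{-\varepsilon(\tau+ic)^2}\,\Xi(z)e^{i\tau z}\,d\tau .$$

The norm of $\Xi e^{i\tau z}$ is $O(e^{3\varepsilon\tau^2/4})$, because $g_f$ decays doubly exponentially and $t^2\le\frac32\tau^2+3(t-\tau)^2$. The integral thus converges in norm and lies in the closed span of (2). So $\psi\in\mathcal Z^\perp$, and $\mathcal D$ is dense in $\mathcal Z$.

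**Localisation near the zeros.** Let $\psi$ be a unit vector built from the modes of a finite collection $\Lambda$ of zeros. For $w\notin\Lambda$, put

$$\Sigma(w)=\sum_{\lambda\in\Lambda}\frac1{|\lambda-w|^2},\qquad Q(z)=\prod_{\lambda\in\Lambda}(1-v_\lambda)e^{v_\lambda},\qquad v_\lambda=\frac{z-w}{\lambda-w}.$$

The reproducing property of coherent states gives $\int Q(z)\langle k_w,k_z\rangle F(z)\,d\mu=\langle k_w,Q(A)\psi\rangle$. This vanishes because $Q$ vanishes on $\Lambda$ with multiplicity. Hence

$$F(w)=\int\big(1-Q(z)\big)\langle k_w,k_z\rangle F(z)\,d\mu(z).$$

We have $|(1-v)e^v|\le e^{|v|^2/2}$ and $|e^v|\le e^{(1+|v|^2)/2}$. Replace each $v_\lambda$ by $\theta v_\lambda$, differentiate in $\theta$, and integrate over $[0,1]$. This gives $|1-Q|\le\sigma e^{\sigma/2}$, where $\sigma=\Sigma(w)|z-w|^2$. Wherever $\varepsilon\Sigma(w)\le\frac14$, it follows that

$$|F(w)|\le\varepsilon\Sigma(w)\int\frac{|z-w|^2}\varepsilon\,e^{-|z-w|^2/8\varepsilon}\,|F(z)|\,d\mu(z).\tag{10}$$

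The kernel has integral $32$, so Young's inequality yields

$$\int_{\varepsilon\Sigma\le1/4}\frac{|F|^2}{(\varepsilon\Sigma)^2}\,d\mu\le2^{10}.\tag{11}$$

**Self-adjointness.** For $w=x+iy$ with $|y|\ge1$, (3) gives $\Sigma(w)\le C\log(2+|w|)/|y|$, uniformly in $\Lambda$. So (10) applies wherever $|y|\ge C_0\log(2+|w|)$, for a large constant $C_0$. Elsewhere $|y|$ is already bounded by the logarithm. Using $\log(2+|w|)\le\log(2+|z|)+|z-w|$ and Young's inequality, we obtain in $L^2(\mu)$

$$\|yF\|\le C\|\log(2+|z|)F\|\le\tfrac15\big(\|xF\|+\|yF\|\big)+C'\|F\|.$$

By (9), $\|W\psi\|\le\frac14\|H\psi\|+C\|\psi\|$ on $\mathcal D$. For real $\kappa$ with $|\kappa|$ large, this gives

$$\|W\psi\|\le\tfrac13\|(H-i\kappa)\psi\|\le\tfrac12\|(A-i\kappa)\psi\|.$$

The operator $A-i\kappa$ maps $\mathcal D$ onto itself. So on $\mathcal D$ we can write $PH-i\kappa=(1+B)(A-i\kappa)$ with $\|B\|\le\frac12$. Its range is dense in $\mathcal Z$ for both signs of $\kappa$, and $PH$ is essentially self-adjoint on $\mathcal D$.

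The same inequalities show that its graph norm controls $\|H\psi\|$. Its closure is therefore contained in the symmetric operator $H_\omega$, and hence equals it.

**The levels.** Let $r=K(\sqrt{\varepsilon\log\gamma_n}+\varepsilon\log\gamma_n)$, with $K$ a large absolute constant. In case (ii) of the comparison principle, put $d=\gamma_n-x$. For $d\ge r$, (3) gives

$$\varepsilon\Sigma\le C\varepsilon\log(\gamma_n+d)\Big(\frac1{d^2}+\frac1d\Big)\le\frac14\sqrt{\frac rd}\,,$$

where we used $\log(\gamma_n+d)\le\log\gamma_n+\min\{d,\sqrt d\}$. Thus $d\le r/(\varepsilon\Sigma)^2$ in this region. By (9) and (11),

$$\langle\psi,H\psi\rangle\ge\gamma_n-r-\int_{d>r}d\,|F|^2d\mu\ge\gamma_n-(1+2^{10})\,r .$$

In case (i), put $d=|x|-\gamma_n$. Only zeros with $|\operatorname{Re}\lambda|\le\gamma_n$ occur, so $\log\gamma_n$ replaces $\log(\gamma_n+d)$, and $\varepsilon\Sigma\le r/4d$ for $d\ge r$. Therefore

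$$\|H\psi\|^2\le(\gamma_n+r)^2+\int_{d>r}(2\gamma_nd+d^2)|F|^2d\mu\le(\gamma_n+r)^2+2^{10}(2\gamma_nr+r^2).$$

Both hypotheses hold with $r_n=Cr$, and (4) proves (C). This completes the proof of the theorem.

## 6 Conclusions

Gauging CPT on a Planck cell singles out $\zeta$ and $\beta$, and its bound states have a self-adjoint Hamiltonian. As the window is removed, the levels converge to the ordinates of the zeros, with their multiplicities. By (A), an observation time much longer than $\log T\log\log T$ locates every level up to height $T$ to within a small fraction of the mean spacing. In that regime the local level statistics are those of the zeros, which gives a precise meaning to the erratic spectrum anticipated in [1].

The construction also addresses two questions left open in [1].

* **The ground state.** The antiunitary part of CPT makes $\varphi$ real up to a fixed phase, and it exchanges $E_n$ with $-E_n$. An invariant state is therefore determined by its positive energy part, on which $H_\omega\ge E_1>0$.
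* **Emission or absorption.** Both occur at the same frequencies. The zeros label bound states on the hyperbola, and by (2) they are exactly the frequencies missing from the response $g_f$ to every wave packet.

The two postulates of section 3 are physical assumptions, which we have not derived from a microscopic theory. At finite window the levels approximate the zeros, and we claim equality only in the limit. Unlike the constructions of [10, 11], ours uses all the integers.

Our results do not prove RH. With the Gaussian window, a zero off the line would still give a real level, while its mode would be centred at $t=-\operatorname{Im}\lambda/\varepsilon$. RH is the statement that no mode escapes along the Planckian hyperbola as $\varepsilon\to0$. Whether these levels account for the Bekenstein–Hawking entropy remains open.
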